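\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\db}{\overline{\partial}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title{$L^2$ Dolbeault cohomology and twisted Dirac zero modes
on asymptotically conical complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
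\maketitle

\begin{abstract}
We compute the $L^2$ kernel of the Dolbeault--Dirac operator, twisted by an equivariant holomorphic vector bundle, on complex manifolds with a conical end. For each weight of the Reeb field the kernel is sheaf cohomology, compactly supported cohomology, or the image of the second in the first, according to the position of the weight relative to a threshold that depends on the form degree. We use this to prove Krasnov's conjecture on the zero modes of twisted Dirac operators for Calabi's Ricci-flat metrics on canonical bundles. We prove it for every K\"ahler--Einstein Fano base, homogeneous or not, and for Hermitian--Einstein bundles of any rank. We also give a version without symmetry for complements of smooth divisors, and a closed formula for the zero modes on $T^*\CP^m$ for all $m$.
\end{abstract}

\tableofcontents

\section{Introduction}

Hodge theory identifies the kernel of a twisted Dolbeault--Dirac operator on a compact complex manifold with sheaf cohomology. On a complete non-compact manifold the kernel depends on the geometry at infinity. For the de Rham complex this dependence has been understood for cylindrical ends since the work of Atiyah, Patodi and Singer \cite{APS}. For conical ends the $L^2$ harmonic forms are compactly supported cohomology below the middle degree, ordinary cohomology above it, and the image of one in the other in the middle degree. We refer the reader to \cite{HHM} for this theorem and its history.

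Kernels of \emph{twisted} Dirac operators on conical spaces have mostly been found one space at a time, using index theory and separation of variables. The difficulty is to show that the separated solutions are all of the solutions. In \cite{Kr1,Kr2} Krasnov did this for Calabi's Ricci-flat metrics on the canonical bundles of $\CP^1$, $\CP^2$, $\CP^1\times\CP^2$ and the flag threefold, and for $T^*\CP^2$. For the canonical bundles he found that the kernel is a sum of Dolbeault cohomology groups of the zero section, each occurring once when a condition at infinity holds. He conjectured that the same rule holds over every compact homogeneous K\"ahler--Einstein manifold \cite[Conjecture 1.3]{Kr1}.

In this article we prove a Hodge theorem for twisted Dolbeault complexes on manifolds with conical ends, and deduce the conjecture from it. The results are stated in Subsection \ref{ss_overview} and the proof is sketched in Subsection \ref{ss_summary}. Earlier work is discussed in Subsection \ref{ss_related}.

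\subsection{Overview of results and techniques}
\label{ss_overview}

We study complex manifolds $X$ of dimension $n$ with a conical end (Definition \ref{def_end}). The main examples are equivariant resolutions of K\"ahler cones with smooth links. A compact torus $T$ acts on $X$ and its Lie algebra contains the Reeb field, which may be irregular. Each character $\chi$ of $T$ then has a real \term{weight} $w(\chi)$.

Let $E$ be an equivariant holomorphic vector bundle. We fix invariant Hermitian metrics on $X$ and $E$ which are \term{admissible of slope $\tau$} (Definition \ref{def_adm}). Roughly, the metric on $X$ is quasi-isometric to a cone with radial function $r$, and a homogeneous section of weight $w$ has norm of order $r^{w-\tau}$. We write $\HH^q(X,E)$ for the space of $L^2$ harmonic $(0,q)$-forms with values in $E$, so that the $L^2$ kernel of $D=\sqrt2(\db+\db^*)$ is $\bigoplus_q\HH^q(X,E)$. A subscript $\chi$ denotes the part on which $T$ acts by $\chi$. Our main result, proved as Theorem \ref{thm_main}, is the following.

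\begin{theorem}[Hodge theorem for conical ends]
\label{thm_main_intro}
Let $X$ have a conical end and let the metrics on $X$ and $E$ be admissible of slope $\tau$. Then the $L^2$ kernel of $D$ is finite dimensional, and for every $q$ and $\chi$ there is a natural isomorphism
\begin{equation}
\label{eq_main}
\HH^q(X,E)_\chi\cong
\begin{cases}
H^q(X,E)_\chi & \text{if } w(\chi)-\tau<q-n,\\
\im\big(H^q_c(X,E)_\chi\to H^q(X,E)_\chi\big) & \text{if } w(\chi)-\tau=q-n,\\
H^q_c(X,E)_\chi & \text{if } w(\chi)-\tau>q-n.
\end{cases}
\end{equation}
\end{theorem}

No curvature condition is imposed, and the metric need not be K\"ahler. The metrics enter the right hand side only through the number $\tau$.

Now let $B$ be a K\"ahler--Einstein Fano manifold of dimension $n-1\geq1$. Let $\pi:X\to B$ be the total space of the canonical bundle $K_B$, with Calabi's Ricci-flat metric \cite{Calabi}. Spinors on $X$ are $(0,q)$-forms, and chirality is the parity of $q$. Let $F$ be a Hermitian--Einstein bundle on $B$, for instance any line bundle, and put
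\begin{equation}
\label{eq_t}
t=-\frac{c_1(F)\cdot c_1(B)^{n-2}}{\operatorname{rk}(F)\; c_1(B)^{n-1}},
\end{equation}
so that $F=K_B^j$ has $t=j$. The bundle $E=\pi^*F$ has a canonical metric whose curvature is primitive, and hence harmonic (Lemma \ref{lem_twist}). For line bundles on homogeneous $B$ these are the twists studied in \cite{Kr1}. The next result is proved as Theorem \ref{thm_calabi}.

\begin{theorem}[Zero modes on canonical bundles]
\label{thm_calabi_intro}
The degree $q$ part of the $L^2$ kernel of the Dirac operator on $X$ twisted by $E$ is
\begin{equation}
\label{eq_calabi}
\HH^q(X,E)\cong
\bigoplus_{\substack{d\geq0\\ t-d>1-q/n}}H^q(B,F\otimes K_B^{-d})
\;\oplus
\bigoplus_{\substack{d\geq0\\ -t-d>q/n}}H^{q-1}(B,F\otimes K_B^{d+1}).
\end{equation}
The isomorphism is equivariant for the symmetries of $(B,F)$, and the kernel is spanned by separated solutions built from harmonic forms on $B$.
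\end{theorem}

The inequalities in \eqref{eq_calabi} say exactly that the separated solutions are square integrable at infinity. \textbf{The case where $B$ is homogeneous and $F$ is a line bundle is Krasnov's conjecture.} For $B=\CP^1\times\CP^2$ we recover equation (14) of \cite{Kr1}. The simplest case already shows how the formula is used.

\begin{example}[The Eguchi--Hanson space]
Take $B=\CP^1$ and $F=\mathcal O(-N)$ with $N\geq0$, so that $n=2$ and $t=N/2$. The second sum in \eqref{eq_calabi} is empty. In the first sum, degree $0$ would require a section of $\mathcal O(2d-N)$ with $2d<N-2$, and there is none. In degree $1$ the condition is $2d\leq N-2$. Hence the kernel is
\[
\bigoplus_{0\leq 2d\leq N-2}H^1(\CP^1,\mathcal O(2d-N))\cong\bigoplus_{0\leq 2d\leq N-2}S^{N-2-2d}\mathbb C^2,
\]
which has dimension $\lfloor N^2/4\rfloor$. This is the known spectrum \cite[equation (4)]{Kr1}.
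\end{example}

Theorem \ref{thm_main_intro} does not apply to smoothings of cones, since the torus does not act on them. For regular cones we give a version that needs no symmetry in Theorem \ref{thm_divisor}. In Section \ref{s_rigidity} we turn to rigidity for $(p,q)$-forms and to Calabi's hyperk\"ahler metrics, where we prove the following (Theorem \ref{thm_cotangent}).

\begin{theorem}[Zero modes on cotangent bundles]
\label{thm_cot_intro}
Let $N\geq0$ and $M=N-m-1$. On $T^*\CP^m$, the $L^2$ kernel of the Dirac operator twisted by the hyperholomorphic line bundle $\mathcal O(-N)$ vanishes if $M<0$. If $M\geq0$ it lies in degree $m$, and as a representation of $SU(m+1)$ it is
\[
S^{\lfloor M/2\rfloor}\mathbb C^{m+1}\otimes S^{\lceil M/2\rceil}\mathbb C^{m+1}.
\]
\end{theorem}

\subsection{Summary of the proof of the Hodge theorem}
\label{ss_summary}

The proof is elementary, and does not separate variables or use the spectrum of the link. We work with one character $\chi$ at a time. The ingredients are as follows.

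\begin{enumerate}
\item On forms of weight $w$, pullback by the radial flow $\varphi_s$, multiplied by $e^{-ws}$, is chain homotopic to the identity (Lemma \ref{lem_homotopy}).
\item This rescaled flow multiplies the $L^2$ norms of $(0,q)$-forms on the end by a factor comparable to $e^{-\nu s}$, where $\nu=w-\tau+n-q$ (Lemma \ref{lem_scaling}).
\item If $\nu\leq0$, flowing inward shows that an exact $L^2$ harmonic form vanishes (Proposition \ref{prop_in}). If $\nu>0$, flowing outward shows that compactly supported cohomology injects into the harmonic forms (Proposition \ref{prop_out}).
\item Serre duality reverses the sign of $\nu$ and turns each injectivity statement into a surjectivity statement (Proposition \ref{prop_dual}).
\end{enumerate}

\subsection{Background and related results}
\label{ss_related}

The closest earlier results are those of Krasnov \cite{Kr1,Kr2}, who treats the five spaces listed above. He proves completeness of the separated solutions by integrating second order identities against suitable radial measures. Earlier computations on the Eguchi--Hanson space and on $K_{\CP^2}$ are surveyed in \cite{Kr1}. The idea of describing the answer by cohomology of the zero section is his.

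On ALE spaces, twisted Dirac kernels are central to the work of Kronheimer and Nakajima \cite{KN}, and twisted Dirac operators were studied in complex dimension three by Degeratu and Walpuski \cite{DW}. For $X=\mathbb C$, Theorem \ref{thm_main_intro} reduces to the count of zero modes of Aharonov and Casher \cite{AC}. It applies to the asymptotically conical Ricci-flat metrics on crepant resolutions constructed in \cite{vC,Goto}, including those with irregular cones.

The techniques have several sources. Restricting the Dolbeault complex to a weight space of a Killing field is the starting point of Witten's holomorphic Morse inequalities \cite{Witten}, see also \cite{WuZhang}. Radial homotopy operators were used by Cheeger \cite{Cheeger} for the de Rham complex of a cone. Cutting off primitives of linear growth is a device of Jost and Zuo \cite{JZ} and of Hitchin \cite{Hitchin}. In Subsection \ref{ss_divisor} we pass from a cone to a cylinder by a conformal change as in \cite{HHM}, and we use a weighted $\db$-Poincar\'e lemma of the kind introduced by Zucker \cite{Zucker}.

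We assume throughout that the link at infinity is smooth. Quasi-asymptotically conical spaces, such as most quiver varieties, are not covered.

\section{Background}

In this section we describe the geometric setting and recall the facts from complex analysis that we need.

\subsection{Conical ends and admissible metrics}

Let $X$ be a connected non-compact complex manifold of dimension $n$, with complex structure $J$, on which a compact torus $T$ acts holomorphically. Fix $\xi$ in the Lie algebra of $T$. Let $R$ be the vector field that it generates, and put $V=-JR$.

\begin{definition}[Conical end]
\label{def_end}
We say that $X$ has a \term{conical end} if there is a smooth, proper, $T$-invariant function $r:X\to(0,\infty)$ such that, on $\{r\geq1\}$, we have $Vr=r$ and $r^2$ is strictly plurisubharmonic. We call $R$ the \term{Reeb field} and $\{r\geq1\}$ the \term{end}.
\end{definition}

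Since $r$ is proper, $V$ is complete. Its flow $\varphi_s$ consists of biholomorphisms commuting with $T$, and $r\circ\varphi_s=e^sr$ on the end for $s\geq0$. For $u\geq0$ we define the \term{shell}
\[
S_u=\{e^u\leq r\leq e^{u+1}\}=\varphi_u(S_0).
\]

Let $E$ be a $T$-equivariant holomorphic vector bundle. If $\widetilde R$ is the field generated by $\xi$ on the total space of $E$, then the flow $\Phi_s$ of $-J\widetilde R$ lifts $\varphi_s$ to holomorphic bundle automorphisms. We use this lift whenever we pull back $E$-valued forms.

\begin{definition}[Admissible metrics]
\label{def_adm}
Let $\tau\in\mathbb R$. We say that $T$-invariant Hermitian metrics $g$ on $X$ and $h$ on $E$ are \term{admissible of slope $\tau$} if there is a constant $C$ such that, on the end and for all $s\geq0$,
\begin{equation}
\label{eq_adm}
C^{-1}e^{2s}g\leq\varphi_s^*g\leq Ce^{2s}g,\qquad
C^{-1}e^{-2\tau s}h\leq\Phi_s^*h\leq Ce^{-2\tau s}h.
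\end{equation}
\end{definition}

We write $a\lesssim b$ when $a\leq Cb$ for a constant $C$, and $a\asymp b$ when also $b\lesssim a$. On the end, $V$ and $d\log r$ are invariant under the flow. As $\{r=1\}$ is compact, \eqref{eq_adm} gives
\begin{equation}
\label{eq_lengths}
|V|_g\asymp r,\qquad |d\log r|_g\asymp r^{-1}.
\end{equation}
In particular $g$ is complete.

The \term{Serre dual bundle} is $E^\vee=K_X\otimes E^*$. By \eqref{eq_adm}, its induced metric is admissible of slope $n-\tau$.

\subsection{Finiteness and Serre duality}

We write $\Omega^q(E)$ for the smooth $(0,q)$-forms with values in $E$, and $\Omega_c^q(E)$ for those with compact support. The $\db$-cohomology groups are $H^q(X,E)$ and $H^q_c(X,E)$.

The manifold $X$ has an exhaustion function that is strictly plurisubharmonic outside a compact set. By the theorem of Andreotti and Grauert \cite{AG}, $H^q(X,E)$ is therefore finite dimensional for $q\geq1$ and every $E$. Hence $\db$ has closed range on smooth forms in every degree. Serre's theorem \cite{Serre} then gives the following.

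\begin{theorem}[Serre duality]
\label{thm_serre}
The groups $H^{n-q}(X,E^\vee)$ are Hausdorff, and the pairing $\int_X\alpha\wedge\gamma$ identifies $H^q_c(X,E)$ with the topological dual of $H^{n-q}(X,E^\vee)$.
\end{theorem}

So a closed form, with or without compact support, has trivial class if and only if it pairs to zero with every closed form of the dual kind.

\section{Operators and Dolbeault complexes}

From now on $X$ has a conical end and $(g,h)$ is admissible of slope $\tau$. We denote the $L^2$ norm over a set $A$ by $\|\cdot\|_A$.

\subsection{Harmonic forms and equivariant subcomplexes}

Let $Z^q$ be the space of $\db$-closed $L^2$ forms of degree $q$, and let $\overline{B}{}^q$ be the $L^2$ closure of $\db\,\Omega_c^{q-1}(E)$. The space of $L^2$ harmonic forms $\HH^q(X,E)=\{\alpha\in Z^q:\db^*\alpha=0\}$ consists of smooth forms, and there is an orthogonal decomposition
\begin{equation}
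\label{eq_kodaira}
Z^q=\HH^q(X,E)\oplus\overline{B}{}^q.
\end{equation}
Since $g$ is complete, the $L^2$ kernel of $D=\sqrt2(\db+\db^*)$ is $\bigoplus_q\HH^q(X,E)$, see \cite{AV}. If $g$ is K\"ahler and $K_X$ has a parallel trivialization, $D$ is the spin Dirac operator twisted by the Chern connection of $E$.

A form $\alpha$ has \term{character} $\chi$ if $a^*\alpha=\chi(a)\alpha$ for all $a\in T$. Then $L_R\alpha=\ii\,w\alpha$ for a real number $w=w(\chi)$, the \term{weight} of $\chi$. Averaging over $T$ projects onto the forms of character $\chi$. This projection is orthogonal in $L^2$, commutes with $\db$ and $\db^*$, and preserves $\Omega_c^q(E)$. All of the spaces above therefore have $\chi$-parts, and $\HH^q(X,E)$ is the Hilbert sum of the $\HH^q(X,E)_\chi$.

\begin{definition}[Exponent]
The \term{exponent} of the triple $(E,q,\chi)$ is
\begin{equation}
\nu=w(\chi)-\tau+n-q.
\end{equation}
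\end{definition}

The three cases of \eqref{eq_main} are $\nu<0$, $\nu=0$ and $\nu>0$. Since $E^\vee$ has slope $n-\tau$, \textbf{the dual triple $(E^\vee,n-q,\chi^{-1})$ has exponent $-\nu$.}

\subsection{The rescaled flow}

On forms of character $\chi$ we define the \term{rescaled flow} $U_s=e^{-w(\chi)s}\varphi_s^*$. It is a one-parameter group and commutes with $\db$.

\begin{lemma}[Homotopy formula]
\label{lem_homotopy}
On smooth forms of character $\chi$ we have, for all $a\leq b$,
\begin{equation}
\label{eq_homotopy}
U_b-U_a=\db\,Q_{a,b}+Q_{a,b}\,\db,\qquad Q_{a,b}=2\int_a^b\iota_VU_s\,ds.
\end{equation}
\end{lemma}

\begin{proof}
In a local holomorphic frame of $E$ we have $L_V=\mathcal L_V-A$ and $L_R=\mathcal L_R-\ii A$, where $\mathcal L$ is the Lie derivative of the components and $A$ is a holomorphic matrix. As $R=JV$, the field $\overline\zeta=\frac12(V+\ii R)$ is the $(0,1)$-part of $V$, and
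\[
L_V+\ii L_R=2\mathcal L_{\overline\zeta}.
\]
The coefficients of $\overline\zeta$ are antiholomorphic, so $\partial\iota_{\overline\zeta}+\iota_{\overline\zeta}\partial=0$. Cartan's formula then gives $\mathcal L_{\overline\zeta}=\db\iota_V+\iota_V\db$ on $(0,q)$-forms. On forms of weight $w$ we have $\ii L_R=-w$. Therefore
\[
\tfrac{d}{ds}U_s=(L_V-w)U_s=2(\db\iota_V+\iota_V\db)U_s,
\]
and we integrate from $a$ to $b$.
\end{proof}

\begin{lemma}[Scaling]
\label{lem_scaling}
Let $\alpha$ have degree $q$ and character $\chi$. Then, uniformly for $u,s\geq0$,
\begin{equation}
\label{eq_scaling}
\|U_s\alpha\|_{S_u}\asymp e^{-\nu s}\|\alpha\|_{S_{u+s}},\qquad
\|U_{-s}\alpha\|_{S_{u+s}}\asymp e^{\nu s}\|\alpha\|_{S_u}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq_adm} we have $|\varphi_s^*\alpha|\asymp e^{(q+\tau)s}\,|\alpha|\circ\varphi_s$ and $d\mathrm{vol}\asymp e^{-2ns}\varphi_s^*d\mathrm{vol}$ on the end. Changing variables gives $\|\varphi_s^*\alpha\|_{S_u}\asymp e^{(q+\tau-n)s}\|\alpha\|_{S_{u+s}}$, which is the first estimate. The second is the first one applied to $U_{-s}\alpha$.
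\end{proof}

\begin{lemma}
\label{lem_sections}
For $c\in\mathbb R$, the holomorphic sections of $E$ whose Fourier components all have weight at most $c$ form a finite dimensional space.
\end{lemma}

\begin{proof}
Let $\sigma$ be such a section, with components $\sigma_\chi$. By \eqref{eq_homotopy} each $\sigma_\chi$ is fixed by $U_s$. So $\|\sigma_\chi\|_{S_1}\lesssim\|\sigma_\chi\|_{S_0}$ by \eqref{eq_scaling}, with a constant independent of $\chi$. The components are orthogonal over every invariant set, and hence $\|\sigma\|_{\{r\leq e^2\}}\lesssim\|\sigma\|_{\{r\leq e\}}$. By Montel's theorem, the unit ball of our space for the norm $\|\cdot\|_{\{r\leq e\}}$ is precompact.
\end{proof}

\subsection{Hodge star and the comparison maps}

There are two natural maps
\begin{equation}
H^q_c(X,E)\xrightarrow{\ \Pi\ }\HH^q(X,E)\xrightarrow{\ \Cl\ }H^q(X,E).
\end{equation}
The first is orthogonal projection with respect to \eqref{eq_kodaira}, and the second takes a harmonic form to its class. We write $\Pi^\vee$ and $\Cl^\vee$ for the corresponding maps of the dual triple.

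\begin{proposition}[Duality]
\label{prop_dual}
\begin{enumerate}
\item The spaces $H^q_c(X,E)_\chi$ and $H^{n-q}(X,E^\vee)_{\chi^{-1}}$ are finite dimensional and dual to each other.
\item The conjugate linear Hodge star maps $\HH^q(X,E)_\chi$ isometrically onto $\HH^{n-q}(X,E^\vee)_{\chi^{-1}}$. In particular $\int_X\alpha\wedge\gamma$ is a nondegenerate pairing between these spaces.
\item For these pairings $\Pi$ is the transpose of $\Cl^\vee$, and $\Cl$ is the transpose of $\Pi^\vee$.
\item The composition $\Cl\circ\Pi$ is the natural map $H^q_c(X,E)\to H^q(X,E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement follows from Theorem \ref{thm_serre}, together with the Andreotti--Grauert theorem and Lemma \ref{lem_sections}. The second holds because the star operator is an invariant isometry that exchanges $\db$ and $\db^*$ up to sign.

By Stokes' theorem, elements of $\overline{B}{}^q$ pair to zero with closed $L^2$ forms. If $\alpha\in\Omega^q_c(E)$ is closed then $\alpha-\Pi\alpha\in\overline{B}{}^q$. Hence
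\[
\int_X\Pi\alpha\wedge\gamma=\int_X\alpha\wedge\gamma
\]
for every closed $L^2$ form $\gamma$ with values in $E^\vee$. Taking $\gamma$ harmonic proves the third statement, whose second half follows by exchanging $E$ and $E^\vee$. Taking $\gamma$ with compact support and using Theorem \ref{thm_serre} proves the fourth.
\end{proof}

\section{Main technical results}

We prove that one of the two comparison maps is injective, depending on the sign of the exponent, and then deduce the Hodge theorem.

\subsection{Flowing inward}

Fix a smooth function $\eta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. For integers $k\geq0$ put $\eta_k=\eta(\log r-k)$. Then $\eta_k$ has compact support, and by \eqref{eq_lengths}
\begin{equation}
\label{eq_cutoff}
\operatorname{supp}d\eta_k\subset S_k,\qquad |d\eta_k|\lesssim e^{-k}.
\end{equation}

\begin{proposition}
\label{prop_in}
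If $\nu\leq0$, then $\Cl$ is injective on $\HH^q(X,E)_\chi$.
\end{proposition}

\begin{proof}
This is clear for $q=0$, so let $q\geq1$. Suppose that $\alpha\in\HH^q(X,E)_\chi$ equals $\db\beta$ with $\beta$ smooth. After averaging we may assume that $\beta$ has character $\chi$. Nothing is assumed about the growth of $\beta$.

By \eqref{eq_homotopy}, for each $k\geq0$ we have
\[
\alpha=\db\beta_k,\qquad \beta_k=U_{-k}\beta+2\int_0^k\iota_VU_{-s}\alpha\,ds.
\]
Put $m(u)=\|\alpha\|_{S_u}$. The form $\beta$ has degree $q-1$, so its exponent is $\nu+1$. Using Lemma \ref{lem_scaling}, the bound $|V|\lesssim e^k$ on $S_k$, and $\nu\leq0$, we get
\begin{equation}
\label{eq_beta}
\|\beta_k\|_{S_k}\lesssim e^{(\nu+1)k}\|\beta\|_{S_0}+e^k\int_0^ke^{\nu s}m(k-s)\,ds
\leq e^k\Big(\|\beta\|_{S_0}+\int_0^km(u)\,du\Big).
\end{equation}
Each point of $X$ lies in $S_u$ for a set of $u$ of length at most one. So $\int_0^\infty m(u)^2du\leq\|\alpha\|_X^2$, and the last integral in \eqref{eq_beta} is at most $\sqrt k\,\|\alpha\|_X$.

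Since $\db^*\alpha=0$ and $\eta_k\beta_k$ has compact support,
\[
0=\langle\db(\eta_k\beta_k),\alpha\rangle=\int_X\eta_k|\alpha|^2+\langle\db\eta_k\wedge\beta_k,\alpha\rangle.
\]
Together with \eqref{eq_cutoff} and \eqref{eq_beta} this gives
\begin{equation}
\label{eq_final}
\int_X\eta_k|\alpha|^2\lesssim m(k)\big(\|\beta\|_{S_0}+\sqrt k\,\|\alpha\|_X\big).
\end{equation}
The series $\sum_km(k)^2$ converges and $\sum_k1/k$ diverges, so $\sqrt k\,m(k)\to0$ along a subsequence. Along it the right hand side of \eqref{eq_final} tends to $0$, while the left hand side tends to $\|\alpha\|_X^2$. Hence $\alpha=0$.
\end{proof}

\subsection{Flowing outward}

\begin{proposition}
\label{prop_out}
If $\nu>0$, then $\Pi$ is injective on $H^q_c(X,E)_\chi$.
\end{proposition}

\begin{proof}
We have $H^0_c(X,E)=0$, so let $q\geq1$. For a closed form $\alpha\in\Omega_c^q(E)$ of character $\chi$, define on $\{r>1\}$
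\[
Q\alpha=-2\int_0^\infty\iota_VU_s\alpha\,ds.
\]
On this set $U_s\alpha$ vanishes for large $s$. So $Q\alpha$ is smooth, it vanishes for large $r$, and $\db Q\alpha=\alpha$ by \eqref{eq_homotopy}. By Lemma \ref{lem_scaling},
\[
\|Q\alpha\|_{S_0}\lesssim\int_0^\infty e^{-\nu s}\|\alpha\|_{S_s}\,ds\leq\nu^{-1}\|\alpha\|_X.
\]
Now put
\[
P\alpha=\alpha-\db\big((1-\eta_0)Q\alpha\big)=\eta_0\alpha+\db\eta_0\wedge Q\alpha.
\]
This form has the same class as $\alpha$ in $H^q_c(X,E)$. It is supported in the fixed compact set $\{r\leq e\}$, and $\|P\alpha\|_X\lesssim\|\alpha\|_X$.

Suppose that $\Pi\alpha=0$. Then $\alpha=\lim_j\db\beta_j$ in $L^2$ with $\beta_j\in\Omega_c^{q-1}(E)$, and after averaging the $\beta_j$ have character $\chi$. Hence $P\db\beta_j\to P\alpha$ in $L^2$, with supports in a fixed compact set. For every smooth closed $\gamma\in\Omega^{n-q}(E^\vee)$, whatever its growth,
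\[
\int_X\alpha\wedge\gamma=\int_XP\alpha\wedge\gamma=\lim_j\int_XP\db\beta_j\wedge\gamma=\lim_j\int_X\db\beta_j\wedge\gamma=0.
\]
By Theorem \ref{thm_serre} the class of $\alpha$ in $H^q_c(X,E)$ vanishes.
\end{proof}

\subsection{The Hodge theorem}

We can now prove Theorem \ref{thm_main_intro} in the following more precise form.

\begin{theorem}[Hodge theorem for conical ends]
\label{thm_main}
The space $\HH^q(X,E)$ is finite dimensional. For each character $\chi$:
\begin{enumerate}
\item if $\nu<0$, then $\Cl:\HH^q(X,E)_\chi\to H^q(X,E)_\chi$ is an isomorphism;
\item if $\nu>0$, then $\Pi:H^q_c(X,E)_\chi\to\HH^q(X,E)_\chi$ is an isomorphism;
\item if $\nu=0$, then $\Cl$ maps $\HH^q(X,E)_\chi$ isomorphically onto the image of $H^q_c(X,E)_\chi$ in $H^q(X,E)_\chi$.
\end{enumerate}
These maps commute with every holomorphic symmetry of $(X,E,g,h)$ that commutes with $T$.
\end{theorem}

\begin{proof}
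One of the triples $(E,q,\chi)$ and $(E^\vee,n-q,\chi^{-1})$ has non-positive exponent. By Propositions \ref{prop_in} and \ref{prop_dual}, $\HH^q(X,E)_\chi$ is therefore finite dimensional. So all of the pairings in Proposition \ref{prop_dual} are perfect pairings of finite dimensional spaces.

If $\nu<0$, then $\Cl$ is injective by Proposition \ref{prop_in}. Its transpose $\Pi^\vee$ is injective by Proposition \ref{prop_out}, since the dual exponent is positive. So $\Cl$ is also surjective. The case $\nu>0$ is the transpose of this one.

If $\nu=0$, then $\Cl$ and $\Cl^\vee$ are both injective by Proposition \ref{prop_in}. Hence $\Pi$ is surjective, and the image of $\Cl$ is the image of $\Cl\circ\Pi$. The third statement follows from the last part of Proposition \ref{prop_dual}.

For $1\leq q\leq n-1$ the groups $H^q(X,E)$ and $H^q_c(X,E)$ are finite dimensional, so $\HH^q(X,E)$ is too. Only weights $w<\tau-n$ occur in $\HH^0(X,E)$, which is thus finite dimensional by Lemma \ref{lem_sections}. Degree $n$ follows by duality. The last assertion is clear from the definitions of $\Pi$ and $\Cl$.
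\end{proof}

\section{Applications: Examples and generalizations}

We first prove Krasnov's conjecture and work out some examples. We then remove the symmetry assumption for complements of divisors.

\subsection{Calabi's metrics on canonical bundles}

Let $B$ be a Fano manifold of dimension $m=n-1\geq1$ with a K\"ahler form satisfying $\operatorname{Ric}(\omega_B)=\omega_B$. Let $\pi:X\to B$ be the total space of $K_B$, and let $v$ be the tautological section of $\pi^*K_B$. Put
\[
x=\log|v|^2,\qquad y=(1+e^x)^{1/n}.
\]
Away from the zero section $\ii\,\partial\db x=\omega_B$. With a prime denoting $d/dx$, Calabi's K\"ahler form \cite{Calabi} is
\begin{equation}
\label{eq_omega}
\omega=y\,\omega_B+y'\,\ii\,\partial x\wedge\db x.
\end{equation}
The holomorphic volume form $\Omega$, the differential of the tautological $m$-form, is parallel. Scaling the metric by a constant does not change the harmonic forms.

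Let $T=S^1$ rotate the fibres. We call its characters \term{fibre degrees}, and normalize $\xi$ so that fibre degree $d$ has weight $nd$. Then $\varphi_s$ multiplies the fibres by $e^{ns}$. It preserves $\omega_B$ and $\partial x$, and translates $x$ by $2ns$. We take $r=e^{x/2n}$ for $x\geq0$, extended to a smooth invariant function with $0<r<1$ for $x<0$. For $x\geq0$ the function $r^2$ is strictly plurisubharmonic and $y\asymp y'\asymp r^2$. So $X$ has a conical end and \eqref{eq_omega} satisfies the first condition in \eqref{eq_adm}.

Let $(F,h_F)$ be a Hermitian--Einstein bundle on $B$, with $t$ as in \eqref{eq_t}. Its curvature is then $-t\omega_B+\theta_0$ with $\theta_0$ primitive, in the normalization where $K_B$ has curvature $-\omega_B$. The circle acts on $E=\pi^*F$ by pullback.

\begin{lemma}
\label{lem_twist}
Up to a constant factor, there is a unique smooth metric $h=e^{-f(x)}\pi^*h_F$ on $E$ whose curvature is primitive. It is given by $f'=t(1-y^{-m})$, and is admissible of slope $\tau=nt$.
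\end{lemma}

\begin{proof}
The curvature of $h$ is $\theta_0+(f'-t)\omega_B+f''\ii\,\partial x\wedge\db x$. Its trace with respect to \eqref{eq_omega} is
\[
\frac{m(f'-t)}{y}+\frac{f''}{y'}=\frac{\big(y^m(f'-t)\big)'}{y^my'}.
\]
This vanishes exactly when $y^m(f'-t)$ is constant. Smoothness along the zero section forces $f'\to0$ as $x\to-\infty$, so the constant is $-t$. The resulting $f$ is a smooth function of $e^x$. Since $y^{-m}$ is integrable on $[0,\infty)$, we have $f=tx+O(1)$ on the end. Thus $h\asymp r^{-2nt}\pi^*h_F$.
\end{proof}

For $B=\CP^1\times\CP^2$ and $F$ a line bundle, the Chern connection of $h$ is the connection in equation (6) of \cite{Kr1}. We now prove Theorem \ref{thm_calabi_intro}.

\begin{theorem}[Zero modes on canonical bundles]
\label{thm_calabi}
With these metrics, $\HH^q(X,E)$ is given by \eqref{eq_calabi}, equivariantly for the symmetries of $(B,F)$. The first sum in \eqref{eq_calabi} is spanned by the forms $v^d\,\pi^*\psi$, where $\psi$ is a harmonic $(0,q)$-form on $B$ with values in $F\otimes K_B^{-d}$. The second is spanned by the Hodge duals of the corresponding forms for $F^*$.
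\end{theorem}

\begin{proof}
Choose a finite Stein cover of $B$ and pull it back to a Stein cover of $X$. Expanding \v Cech cochains along the fibres shows that the part of $H^q(X,E)$ of fibre degree $d$ is $H^q(B,F\otimes K_B^{-d})$ for $d\geq0$, and is zero for $d<0$. Its exponent is $\nu=n(d-t)+n-q$, and
\[
\nu<0\iff t-d>1-q/n.
\]

The form $\Omega$ has fibre degree $1$ and identifies $E^\vee$ with $\pi^*F^*$. By Proposition \ref{prop_dual}, $H^q_c(X,E)$ therefore has only fibre degrees $-(d+1)$ with $d\geq0$, and the corresponding part is
\[
H^{n-q}(B,F^*\otimes K_B^{-d})^*\cong H^{q-1}(B,F\otimes K_B^{d+1}).
\]
Its exponent is $\nu=-n(d+t)-q$, and
\[
\nu>0\iff -t-d>q/n.
\]

No character occurs in both $H^q_c(X,E)$ and $H^q(X,E)$, so characters with $\nu=0$ contribute nothing. Theorem \ref{thm_main} now gives \eqref{eq_calabi}, and all of the identifications are natural.

It remains to identify the modes. The form $\alpha=v^d\pi^*\psi$ is smooth and closed, and represents the class of $\psi$. It is fixed by $U_s$, so by Lemma \ref{lem_scaling} it lies in $L^2$ exactly when $\nu<0$.

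To see that $\db^*\alpha=0$, it is enough to test against forms $\beta$ of fibre degree $d$ with compact support off the zero section. Such a form can be written as
\[
\beta=v^d\pi^*a(x)+\db x\wedge v^d\pi^*b(x),
\]
where $a(x)$ and $b(x)$ are families of forms on $B$ with values in $F\otimes K_B^{-d}$. Then $\db\beta$ is the sum of $v^d\pi^*\db a(x)$ and a multiple of $\db x$. By \eqref{eq_omega} the second summand is pointwise orthogonal to $\alpha$. On each level set of $x$, the horizontal metric, the bundle metric and the volume density are constant multiples of those coming from $B$. Hence, for some function $c$,
\[
\langle\db\beta,\alpha\rangle=\int c(x)\,\langle\db a(x),\psi\rangle_{L^2(B)}\,dx=0.
\]
So these forms are the harmonic representatives of the first sum. The Hodge star exchanges the second sum for $F$ with the first sum for $F^*$, which gives the last assertion.
\end{proof}

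\subsection{Examples}

If $B$ is a flag manifold and $F$ is a line bundle, then by Bott's theorem \cite{Bott} each $F\otimes K_B^j$ has at most one non-zero cohomology group, which is irreducible. So \eqref{eq_calabi} lists the irreducible summands of the kernel.

\begin{example}[The base $\CP^1\times\CP^2$]
Let $F$ have degree $-k$ on $\CP^2$ and $-l$ on $\CP^1$. Then $n=4$, and \eqref{eq_t} gives $t=(4k+3l)/18$. The group $H^j(B,F\otimes K_B^{-d})$ occurs when $t-d>1-j/4$, and $H^j(B,F\otimes K_B^{d+1})$ occurs when $-t-d>(1+j)/4$. The terms with $j=0$ in the first family and $j=3$ in the second vanish, since line bundles of negative degree have no sections. This is equation (14) of \cite{Kr1}.
\end{example}

\begin{example}[Powers of the canonical bundle]
Let $B$ be any K\"ahler--Einstein Fano manifold, and let $F=K_B^t$ with $t$ a positive integer. The second sum in \eqref{eq_calabi} is empty. By Kodaira vanishing only $q=m$ contributes to the first, and Serre duality on $B$ gives
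\[
\ker_{L^2}D\cong\bigoplus_{j=0}^{t-1}H^0(B,K_B^{-j})^*.
\]
\end{example}

\begin{example}[Cubic surfaces]
A smooth cubic surface $B$ is K\"ahler--Einstein \cite{Tian} and has no continuous symmetries. Let $\ell\subset B$ be a line and $F=\mathcal O(j\ell)$ with $j=2$ or $3$, so that $n=3$ and $t=-j/3$. The first sum in \eqref{eq_calabi} vanishes, and only $d=0$ can occur in the second.

The divisor $j\ell+K_B$ has non-positive anticanonical degree and is not trivial, so it has no sections. It has no second cohomology by Serre duality. By Riemann--Roch, its first cohomology has dimension $j(j+1)/2-1$. This group contributes in degree $q=2$ exactly when $j/3>2/3$. So for $j=3$ there are five zero modes. For $j=2$ there are none, although the group has dimension two.
\end{example}

\subsection{Complements of divisors}
\label{ss_divisor}

Let $\overline X$ be a compact complex manifold of dimension $n$, with a Hermitian form $\overline\omega$. Let $Y$ be a smooth divisor, cut out by a section $\sigma$ of a Hermitian line bundle. On $X=\overline X\setminus Y$, let $g_{\rm cyl}$ be the complete metric with fundamental form
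\[
\overline\omega+\ii\,\partial\log|\sigma|\wedge\db\log|\sigma|.
\]
Fix $\delta>0$ and put $r=|\sigma|^{-1/\delta}$. Let $(E,\overline h)$ be any Hermitian holomorphic bundle on $\overline X$.

We consider metrics $g\asymp r^2g_{\rm cyl}$ and $h\asymp r^{-2\tau}\overline h$ on $X$. The first condition holds for the Ricci-flat metrics of Tian and Yau \cite{TY} when $-K_{\overline X}=aY$ with $a>1$, where $\delta=n/(a-1)$.

\begin{theorem}[Hodge theorem for complements of divisors]
\label{thm_divisor}
Put $c=(\tau+q-n)/\delta$. Then
\[
\HH^q(X,E)\cong\im\Big(H^q\big(\overline X,E((\lceil c\rceil-1)Y)\big)\to H^q\big(\overline X,E(\lfloor c\rfloor Y)\big)\Big).
\]
\end{theorem}

For $b\in\mathbb R$, let $L^2_b$ be the $L^2$ space defined by $g_{\rm cyl}$ and $|\sigma|^{2b}\overline h$. Let $\mathcal A_b^\bullet$ be the complex of sheaves on $\overline X$ of forms $\alpha$ such that $\alpha$ and $\db\alpha$ are locally in $L^2_b$. These sheaves are fine, since smooth functions on $\overline X$ have bounded differentials with respect to $g_{\rm cyl}$.

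\begin{lemma}[Weighted Poincar\'e lemma]
\label{lem_poincare}
If $b\notin\mathbb Z$, then $\mathcal A_b^\bullet$ is a resolution of $E(\lfloor b\rfloor Y)$.
\end{lemma}

\begin{proof}
Away from $Y$ this is standard. Near a point of $Y$ we may take $E$ trivial and work on $\Delta^*\times\Delta^{n-1}$, with coordinates $(z,\zeta)$, metric $|dz/z|^2+|d\zeta|^2$ and weight $|z|^{2b}$. Here $z^{-j}$ is square integrable exactly when $j<b$, which identifies the kernel in degree $0$.

Write $z=e^{-x+\ii\theta}$. On the $j$-th Fourier mode, after conjugating by $e^{-bx}$, the operator $\overline z\partial_{\overline z}$ becomes $-\frac12(\partial_x+j+b)$ on $L^2(0,\infty)$. Integrating from $0$ if $j+b>0$, and from $\infty$ if $j+b<0$, gives a right inverse of norm at most $2/|j+b|$. So $\overline z\partial_{\overline z}$ is surjective on the weighted space of $\Delta^*$. Let $G$ be the bounded right inverse that gives the solution of least norm. Then $G\,\overline z\partial_{\overline z}=1-\mathcal B$ on the maximal domain, where $\mathcal B$ is the projection onto holomorphic functions.

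Let $\alpha=\alpha'+(d\overline z/\overline z)\wedge\alpha''$ be closed of positive degree, where $\alpha'$ and $\alpha''$ do not involve $d\overline z$. Then $\db_\zeta\alpha'=0$ and $\db_\zeta\alpha''=\overline z\partial_{\overline z}\alpha'$. Testing against forms in $\zeta$ gives $\db_\zeta G\alpha''=\alpha'-\mathcal B\alpha'$, and therefore
\[
\alpha-\db G\alpha''=\mathcal B\alpha'.
\]
Expand $\mathcal B\alpha'$ in an orthonormal basis of holomorphic functions of $z$. The coefficients are closed $L^2$ forms on $\Delta^{n-1}$. Applying H\"ormander's bounded solution operator \cite{Hormander} to each of them gives a primitive of $\mathcal B\alpha'$ in $L^2_b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_divisor}]
The space $Z^q/\overline B{}^q\cong\HH^q(X,E)$ depends only on the equivalence class of the norm on forms of degree $q$. On such forms $|\alpha|_g^2\,d\mathrm{vol}_g\asymp r^{2n-2q}|\alpha|^2_{\rm cyl}\,d\mathrm{vol}_{\rm cyl}$, so this is the norm of $L^2_c$. We may thus replace $\HH^q(X,E)$ by the space $\HH$ of harmonic forms for $g_{\rm cyl}$ and $|\sigma|^{2c}\overline h$.

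Let $H_b$ be the degree $q$ cohomology of the global sections of $\mathcal A_b^\bullet$. For $b\notin\mathbb Z$, Lemma \ref{lem_poincare} gives $H_b=H^q(\overline X,E(\lfloor b\rfloor Y))$. This is finite dimensional, so $\db$ has closed range in $L^2_b$. By completeness, the range is the closure of $\db\,\Omega_c^{q-1}(E)$. If $c\notin\mathbb Z$ this gives $\HH\cong H_c$, as claimed.

Now let $c\in\mathbb Z$. For $0<\varepsilon<1$ the groups $H_{c\pm\varepsilon}$ do not depend on $\varepsilon$. Since the ranges are closed, the natural map between them factors as
\[
H_{c-\varepsilon}\longrightarrow\HH\longrightarrow H_{c+\varepsilon}.
\]

The forms in $\HH$ are $L^2$ solutions of an elliptic equation on a manifold with cylindrical ends, whose coefficients converge exponentially, with all derivatives, to translation invariant ones. Such solutions decay exponentially \cite{LM}, \cite[Chapter 5]{Melrose}. So each $\alpha\in\HH$ lies in $L^2_{c-\varepsilon}$ for some $\varepsilon>0$, and the first map is surjective.

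If moreover $\alpha=\db\beta$ with $\beta\in L^2_{c+\varepsilon}$, then $|\alpha||\beta|$ is integrable for the weight of $L^2_c$. Integrating by parts with cutoffs of bounded gradient gives $\|\alpha\|^2=\langle\beta,\db^*\alpha\rangle=0$. So the second map is injective, and $\HH$ is the image of $H_{c-\varepsilon}$ in $H_{c+\varepsilon}$.
\end{proof}

\begin{remark}[Instantons on $\mathbb C^2$]
Take $\overline X=\CP^2$, $Y$ a line, $\delta=1$ and $\tau=0$. If $E$ is trivial on $Y$, then $H^1(E(-2))\to H^1(E(-1))$ is an isomorphism, and the theorem gives $\HH^1\cong H^1(\CP^2,E(-1))$. This is the description of Dirac zero modes familiar from the ADHM construction.
\end{remark}

\section{Applications: Rigidity and more formulas}
\label{s_rigidity}

\subsection{Rigidity for $(p,q)$-forms}

On a complete K\"ahler manifold, Killing fields of linear growth act trivially on $L^2$ harmonic forms \cite{Hitchin}. Combined with Theorem \ref{thm_main}, this gives a vanishing statement, and a Hodge-graded form of the de Rham theorem recalled in the introduction. We write $\Omega^p_X$ for the bundle of holomorphic $p$-forms.

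\begin{corollary}[Rigidity]
Let $X$ have a conical end and an admissible K\"ahler metric.
\begin{enumerate}
\item If $\chi\neq1$ and $w(\chi)<p+q-n$, then $H^q(X,\Omega_X^p)_\chi=0$.
\item The space of $L^2$ harmonic $(p,q)$-forms is $H^q_c(X,\Omega_X^p)^T$ for $p+q<n$, it is $H^q(X,\Omega_X^p)^T$ for $p+q>n$, and it is the image of the first in the second for $p+q=n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The bundle $\Omega^p_X$ has slope $p$, so $\nu=w(\chi)+n-p-q$. By Theorem \ref{thm_main} it suffices to show that $\HH^q(X,\Omega_X^p)_\chi=0$ for $\chi\neq1$.

As $g$ is complete and K\"ahler, a form $\alpha$ in this space satisfies $d\alpha=d^*\alpha=0$. Choose a generator $W$ of the torus action on which $d\chi$ does not vanish. By Cartan's formula $\alpha=d\beta$, where $\beta$ is a constant multiple of $\iota_W\alpha$. The field $W$ commutes with $V$, so $|W|\lesssim r$ on the end. From $\langle d(\eta_k\beta),\alpha\rangle=0$ and \eqref{eq_cutoff} we get $\int_X\eta_k|\alpha|^2\lesssim\|\alpha\|^2_{S_k}$, which tends to $0$.
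\end{proof}

\subsection{Calabi's hyperk\"ahler metrics}

Let $W=\mathbb C^{m+1}$, let $\CP^m$ be the space of lines in $W$, and let $\pi:X=T^*\CP^m\to\CP^m$, so that $n=2m$. A point of $X$ determines a nilpotent endomorphism of $W$ of rank at most one. Let $\rho$ be its Hilbert--Schmidt norm, and put $\kappa=\sqrt{1+4\rho^2}$.

Presenting $X$ as the hyperk\"ahler quotient of $T^*W$ by a circle gives Calabi's metric \cite{Calabi} and the hyperholomorphic metric on $\pi^*\mathcal O(k)$ in the form
\[
\omega=\omega_{FS}+\ii\,\partial\db\big(\kappa-\log(1+\kappa)\big),\qquad h_k=(1+\kappa)^k\,\pi^*h_{FS}^k.
\]
Let $S^1$ rotate the fibres, normalized so that fibre degree $d$ has weight $2d$, and take $r^2=\rho$ on the end. There $\omega$ differs from the cone metric $2\ii\,\partial\db\rho$ by a form of size $O(r^{-2})$, and $h_k\asymp r^{2k}\pi^*h_{FS}^k$. So these metrics are admissible of slope $\tau=-k$.

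\begin{theorem}[Zero modes on cotangent bundles]
\label{thm_cotangent}
Let $E=\pi^*\mathcal O(-N)$ with $N\geq0$, and put $M=N-m-1$. Then $\HH^q(X,E)=0$ unless $q=m$ and $M\geq0$. In that case, as representations of $SU(m+1)$,
\[
\HH^m(X,E)\cong S^{\lfloor M/2\rfloor}W\otimes S^{\lceil M/2\rceil}W.
\]
\end{theorem}

\begin{proof}
Let $\Theta$ be the tangent bundle of $\CP^m$. As before, the part of $H^q(X,\pi^*\mathcal O(k))$ of fibre degree $d\geq0$ is $H^q(\CP^m,S^d\Theta(k))$. The Euler sequence gives
\begin{equation}
\label{eq_euler}
0\to S^{d-1}W\otimes\mathcal O(d-1+k)\to S^dW\otimes\mathcal O(d+k)\to S^d\Theta(k)\to0.
\end{equation}

The bundle $K_X$ is trivialized by a parallel form, so $E^\vee\cong\pi^*\mathcal O(N)$ isometrically. By \eqref{eq_euler} this bundle has no higher cohomology, and hence $H^q_c(X,E)=0$ for $q<2m$. Its sections have exponents $2d+N+2m>0$, so it has no $L^2$ holomorphic sections, and $\HH^{2m}(X,E)=0$ by duality. For $q<2m$, Theorem \ref{thm_main} gives
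\begin{equation}
\label{eq_cot}
\HH^q(X,E)\cong\bigoplus_{0\leq2d<N+q-2m}H^q(\CP^m,S^d\Theta(-N)).
\end{equation}

In this range $d<N$, so the line bundles in \eqref{eq_euler} have cohomology only in degree $m$. So only $q=m-1$ and $q=m$ can contribute, and in both cases $2d\leq M$. The two groups are the kernel and the cokernel of the polarization map
\[
S^{d-1}W\otimes S^{M-d+1}W\longrightarrow S^dW\otimes S^{M-d}W.
\]
This map is the raising operator of $\mathfrak{sl}_2$ acting on $S^M(W\otimes\mathbb C^2)$, restricted to the weight space of weight $2d-M-2$. That weight is negative, so the map is injective. Thus only $q=m$ contributes. In the representation ring, the sum of the cokernels over $0\leq d\leq\lfloor M/2\rfloor$ telescopes to $S^{\lfloor M/2\rfloor}W\otimes S^{\lceil M/2\rceil}W$.
\end{proof}

The kernel for $\mathcal O(N)$ is the dual representation, by Proposition \ref{prop_dual}. The case $m=1$ is the Eguchi--Hanson space, and $T^*\CP^2$ was treated in \cite{Kr2}.

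\end{document}
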